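\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{upgreek}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Gi}{\mathcal{C}^{<\infty}}
\newcommand{\Ginf}{\mathcal{C}^{\infty}}
\newcommand{\Gom}{\mathcal{C}^{\omega}}
\newcommand{\upo}{\upomega}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\imag}{\mathrm{i}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremU}{Theorem}

\begin{document}

\title{Hardy Fields, an Energy Estimate, and $\upo$-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven proved that every Hardy field
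extends to an $\upo$-free one. We derive this theorem, with its differentially
algebraic, smooth, and analytic refinements, from a single differential
inequality. The proof needs no transfinite sequences of logarithms, no
pseudolimits, and no changes of variable.
\end{abstract}


\maketitle

\section*{Introduction}

\noindent
Hardy's calculus of orders of infinity~\cite{Ha} led Bourbaki~\cite{Bou} to
consider fields of germs at $+\infty$ of real functions that are closed under
differentiation. These are the Hardy fields. One can always enlarge a Hardy field
by real algebraic germs, by antiderivatives, and by
exponentials~\cite{Rob,Ros}. Equations of order two are harder: the nonzero
solutions of $4Y''+fY=0$ may oscillate, and then they belong to no Hardy field.
The notion of \emph{$\upo$-freeness} from~\cite{ADH} addresses this difficulty.
Informally, it asks that for each $f$ in the field, some element of the field
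should reveal on which side of the threshold for oscillation $f$ lies. (The
definition is in Section~\ref{ext}.) Our subject is the following result of
Aschenbrenner, van den Dries, and van der Hoeven~\cite[Theorem~3.1]{HIVP}:

\begin{theoremU}
Any Hardy field is contained in an $\upo$-free Hardy field.
\end{theoremU}

\noindent
The same authors return to it in~\cite{MHF,COF}, where they also arrange that
the extension is differentially algebraic. In that form it is an input to their
proof that all maximal Hardy fields are elementarily equivalent~\cite{TMH}, and
to their recent work on amplitude and phase functions~\cite{Rev}. We know of no
proofs besides theirs. Theorem~\ref{main} below includes this refinement, as well
as the versions for smooth and for analytic germs.

\medskip\noindent
We keep the plan of \cite{HIVP}. Given a witness $f$ to the failure of
$\upo$-freeness in a Liouville closed Hardy field $H\supseteq\R$, one takes a
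nonreal solution $\lambda+\gamma\imag$ of the Riccati equation $-2z'-z^2=f$ and
adjoins first $\lambda$ and then $\gamma$ to $H$. All the work lies in showing
that the result is a Hardy field. In \cite{HIVP} this is done as follows. For each
term $\ell_\rho$ of a transfinite sequence of iterated logarithms, the linear
equation is transformed by a compositional inversion. Gronwall's Lemma bounds the
new solutions from above, the Wronskian bounds them from below, and the estimates
are transformed back. Lemmas on filling cuts in ordered fields of germs, together
with the theory of pseudocauchy sequences, then show that $H(\lambda)$ is an
immediate extension of $H$. A further estimate and another extension lemma take
care of $\gamma$.

We replace these steps by one asymptotic relation:
$$(g'/\gamma)^\dagger\ \prec\ g'\qquad\text{for all $g\in H$ with $g\to+\infty$},$$
where $y^\dagger=y'/y$. It is obtained by differentiating an explicit energy
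(Lemma~\ref{energy}), and it directly gives the asymptotic behavior of every
nonzero polynomial in $\lambda$ and~$\gamma$ over~$H$ (Lemma~\ref{dominant}).
From \cite{ADH} we need only the definition of $\upo$-freeness, and from the
theory of Hardy fields only the classical extension results mentioned above.

\medskip\noindent
The ingredients have a history. The energy is a form of the Ermakov--Lewis
invariant \cite{Er,Le,RR}, applied here to two equations with different
coefficients, so that it is not conserved; bounding solutions by such nearly
conserved quantities is a standard technique. The formula for $\gamma$ in
Lemma~\ref{solve} is classical (see~\cite{Pi}) and is also the one used
in~\cite{HIVP}. Our passage to a logarithm in Lemma~\ref{dominant} corresponds to
the passage from $\ell_\rho$ to $\ell_{\rho+1}$ in~\cite{HIVP}, and the argument
with dominant terms that ends its proof is familiar from valuation theory.

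\subsection*{Notations and terminology}
All germs are germs at $+\infty$, and an inequality between germs, strict or not,
means that it holds at all sufficiently large arguments. Let $\C$ be the ring of
germs of continuous real-valued functions. For $f,g\in\C$ we write $f\preceq g$ or
$g\succeq f$ if $|f|\le c|g|$ for some real $c>0$. When $g$ is eventually
nonzero, $f\prec g$ and $g\succ f$ mean $f/g\to0$, and $f\sim g$ means $f/g\to1$.

A germ is in $\Gi$ if for every $n\in\N$ it has an $n$ times continuously
differentiable representative. It is in $\Ginf$ if it has a smooth
representative, and in $\Gom$ if it has a real-analytic one. \emph{Throughout,
$\Rg$ is any one of the differential rings $\Gi$,~$\Ginf$,~$\Gom$.} Its group
$\Rg^\times$ of units consists of its eventually nonzero elements. For
$y\in\Rg^\times$ we put $y^\dagger:=y'/y=(\log|y|)'$. Following \cite{ADH} we set
$$\omega(z)\ :=\ -2z'-z^2,\qquad \sigma(y)\ :=\ \omega(-y^\dagger)+y^2
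\qquad(z\in\Rg[\imag],\ y\in\Rg^\times).$$

An extension $L$ of a differential field $K$ is \emph{differentially algebraic}
if for each $y\in L$ the elements $y,y',y'',\dots$ are algebraically dependent
over $K$. Extensions of finite transcendence degree have this property, and it is
transitive in towers \cite[Section~4.1]{ADH}.

\section{Preliminaries on Germs and Hardy Fields}\label{prelim}

\noindent
After recalling the classical facts about Hardy fields, we prove two lemmas on
the function $\sigma$. These lemmas concern individual germs and involve no Hardy
field.

\subsection*{Hardy fields}
By a \emph{Hardy field} we mean a differential subfield $H$ of $\Gi$. Its nonzero
elements have eventually constant sign, so $H$ is an ordered field. For the same
reason each $h\in H$ is eventually monotone, and so has a limit in
$\R\cup\{\pm\infty\}$. Thus for $f\in H$ and $g\in H^\times$, either $f\prec g$ or
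$f\succeq g$. We let $H^{>\R}$ be the set of $g\in H$ with $g\to+\infty$; such $g$
satisfy $g^\dagger>0$. The next proposition is due to Bourbaki~\cite{Bou} and
Robinson~\cite{Rob}; see also \cite{Ros}.

\begin{prop}\label{classical}
Let $H\subseteq\Rg$ be a Hardy field. Each of the following is a Hardy field
contained in $\Rg$:
\begin{enumerate}
\item[(i)] the set of germs in $\C$ that are algebraic over $H$, which is real
closed;
\item[(ii)] $H(y)$, for any $y\in\Gi$ with $y'\in H$;
\item[(iii)] $H(\ex^h)$, for any $h\in H$.
\end{enumerate}
\end{prop}

\noindent
(The inclusion in $\Rg$ is clear in (ii) and (iii). In (i) it comes from the
Implicit Function Theorem, applied to a minimal polynomial.) A Hardy field
$H\supseteq\R$ is \emph{Liouville closed} if it is real closed and each of its
elements is of the form $b'$ with $b\in H$ and also of the form $h^\dagger$ with
$h\in H^\times$. In that case $\log|b|\in H$ for all $b\in H^\times$.

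\subsection*{The equation $\sigma(y)=f$}
First we show that this equation has a positive solution.

\begin{lemma}\label{solve}
For each $f\in\Rg$ there is a $\gamma\in\Rg$ with $\gamma>0$ and
$\sigma(\gamma)=f$.
\end{lemma}

\begin{proof}
Take real solutions $y_1$, $y_2$ of $4Y''+fY=0$ on a half-line, with Wronskian
$y_1y_2'-y_1'y_2=1$. Their germs lie in $\Rg$, by the usual regularity of
solutions of linear differential equations, and they have no common zero. Put
$$y\ :=\ y_1+y_2\imag,\qquad \gamma\ :=\ 2/(y_1^2+y_2^2),\qquad z\ :=\ 2y'/y.$$
Then $\omega(z)=-4y''/y=f$ and
$z=\gamma\,y'\overline{y}=\gamma(y_1y_1'+y_2y_2'+\imag)=-\gamma^\dagger+\gamma\imag$.
Taking real parts in $\omega(z)=f$ gives $\omega(-\gamma^\dagger)+\gamma^2=f$.
\end{proof}

\noindent
The next lemma is the only estimate that we need.

\begin{lemma}\label{energy}
Let $\gamma,g\in\Gi$ be such that $\gamma>0$, $g\to+\infty$, and
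$\phi:=g^\dagger>0$. If $|\sigma(\phi)-\sigma(\gamma)|\le\frac32\phi^2$, then
$(g'/\gamma)^\dagger\prec g'$.
\end{lemma}

\begin{proof}
Put $\lambda:=-\gamma^\dagger$, $\mu:=-\phi^\dagger$,
$\delta:=\lambda-\mu=(\phi/\gamma)^\dagger$, and consider the energy
$$E\ :=\ \frac{\delta^2+\gamma^2+\phi^2}{\gamma\phi}.$$
From $\delta^2+\phi^2\ge2|\delta|\phi$ and $\delta^2+\gamma^2\ge2|\delta|\gamma$
we get
\begin{equation}\label{amgm}
|\delta|\ \le\ \tfrac12\gamma E,\qquad |\delta|\ \le\ \tfrac12\phi E.
\end{equation}
Using $\gamma'=-\lambda\gamma$ and $\phi'=-\mu\phi$ we compute
\begin{align*}
\gamma\phi E'\ &=\ 2\delta\delta'-2\lambda\gamma^2-2\mu\phi^2
   +(\lambda+\mu)(\delta^2+\gamma^2+\phi^2)\\
&=\ \delta\,\big(2\delta'+\lambda^2-\mu^2-\gamma^2+\phi^2\big)
\ =\ \delta\,\big(\sigma(\phi)-\sigma(\gamma)\big).
\end{align*}
So the hypothesis and the first inequality in \eqref{amgm} give
$E'\le\frac34\phi E=\frac34g^\dagger E$, that is, $(E/g^{3/4})'\le0$. As $E>0$, it
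follows that $E\preceq g^{3/4}\prec g$. The second inequality in \eqref{amgm} now
yields $\delta\prec\phi g=g'$. Also $\phi=g'/g\prec g'$, and therefore
$(g'/\gamma)^\dagger=(g\phi/\gamma)^\dagger=\phi+\delta\prec g'$.
\end{proof}

\noindent
To motivate the choice of $E$, note that $E/2$ is the hyperbolic cosine of the
distance between the points $\lambda+\gamma\imag$ and $\mu+\phi\imag$ of the
hyperbolic upper half-plane. A real Riccati equation moves that plane by
isometries, so $E$ should change only to the extent that $\sigma(\gamma)$ and
$\sigma(\phi)$ differ.

\section{Building $\upo$-free Hardy Field Extensions}\label{ext}

\noindent
\emph{Up to Theorem~\ref{main}, $H\supseteq\R$ is a Liouville closed Hardy field.}
We first show that the conclusion of Lemma~\ref{energy}, when it holds for all
$g\in H^{>\R}$, controls all polynomials over $H$ in $-\gamma^\dagger$ and
$\gamma$.

\begin{lemma}\label{dominant}
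Let $\gamma\in\Gi$, $\gamma>0$, and suppose $(g'/\gamma)^\dagger\prec g'$ for all
$g\in H^{>\R}$. Put $\lambda:=-\gamma^\dagger$. Then for each nonzero
$Q\in H[X,Y]$ there are $p\in H^\times$ and $j\in\N$ with
$Q(\lambda,\gamma)\sim p\gamma^j$.
\end{lemma}

\begin{proof}
Replacing $g$ by $-g$ shows that the hypothesis holds for all $g\succ1$ in $H$.
Let $h\in H^\times$, and take $b\in H$ with $b'=h$. If $b$ has a finite limit,
subtract it from $b$. Then $b\ne0$, and $b\prec1$ or $b\succ1$, so
$g:=\log|b|\in H$ satisfies $g\succ1$. Since $b^\dagger=g'$ and $h=bg'$, we have
\begin{equation}\label{key}
(h/\gamma)^\dagger\ =\ g'+(g'/\gamma)^\dagger\ \sim\ g'.
\end{equation}
This has two consequences:
\begin{enumerate}
\item[(a)] \emph{If $h\in H^\times$, then $h\prec\gamma$ or $h\succ\gamma$.}
Indeed, \eqref{key} and l'H\^opital's Rule give $\log|h/\gamma|\sim g$, and
$g\to+\infty$ or $g\to-\infty$.
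\item[(b)] \emph{If $a\in H$, then $\lambda-a\sim s$ for some $s\in H^\times$.}
To see this, apply \eqref{key} to an $h\in H^\times$ with $h^\dagger=-a$, so that
$(h/\gamma)^\dagger=\lambda-a$.
\end{enumerate}
As $H$ is real closed, any nonzero $P\in H[X]$ is a product of an element of
$H^\times$ and factors $X-a$ and $(X-a)^2+c^2$, with $a\in H$, $c\in H^\times$.
If $\lambda-a\sim s\in H^\times$, then $(\lambda-a)^2+c^2\sim s^2+c^2$, because
the difference is $\prec s^2\le s^2+c^2$. Hence (b) gives $P(\lambda)\sim p$ for
some $p\in H^\times$.

Now write $Q=\sum_{j\in J}P_j(X)Y^j$ with $J\subseteq\N$ finite and all
$P_j\ne0$, and take $p_j\in H^\times$ with $P_j(\lambda)\sim p_j$. For $i<j$ in
$J$, choose $h>0$ in $H$ with $h^{j-i}=|p_i/p_j|$. By (a),
$$\big|p_i\gamma^i/p_j\gamma^j\big|\ =\ (h/\gamma)^{j-i}$$
tends to $0$ or to $+\infty$. So there is a $j\in J$ with
$p_i\gamma^i\prec p_j\gamma^j$ for all other $i\in J$, and then
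$Q(\lambda,\gamma)\sim p_j\gamma^j$.
\end{proof}

\subsection*{The failure of $\upo$-freeness}
A Hardy field $K$ containing an element $\succ1$ is \emph{ungrounded} if for each
$g\succ1$ in $K$ there is an $h\succ1$ in $K$ with $h^\dagger\prec g^\dagger$. It
is \emph{$\upo$-free} \cite[Section~11.7]{ADH} if it is ungrounded and for each
$f\in K$ there is a $g\succ1$ in $K$ such that
$$f-\omega(-g^{\dagger\dagger})\ \succeq\ (g^\dagger)^2.$$
Our $H$ is ungrounded: take $h=\log|g|$. So if $H$ is not $\upo$-free, then some
$f\in H$ satisfies $f-\omega(-g^{\dagger\dagger})\prec(g^\dagger)^2$ for all
$g\in H^{>\R}$. In view of
$\sigma(g^\dagger)=\omega(-g^{\dagger\dagger})+(g^\dagger)^2$, this gives
\begin{equation}\label{witness}
|\sigma(g^\dagger)-f|\ \le\ \tfrac32(g^\dagger)^2
\qquad\text{for all $g\in H^{>\R}$.}
\end{equation}
(The proof in \cite{HIVP} starts from an equivalent description of the failure of
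$\upo$-freeness: some $f\in H$ satisfies $\omega(z)<f<\sigma(g^\dagger)$ for all
$z\in H$ and all $g\succ1$ in $H$. That also gives \eqref{witness} at once, by
taking $z=-g^{\dagger\dagger}$.)

\begin{prop}\label{adjoin}
If $H\subseteq\Rg$ is not $\upo$-free, then $H$ has a Hardy field extension of
transcendence degree $2$ contained in $\Rg$.
\end{prop}

\begin{proof}
Take $f\in H$ satisfying \eqref{witness}. Lemma~\ref{solve} provides $\gamma>0$ in
$\Rg$ with $\sigma(\gamma)=f$; put $\lambda:=-\gamma^\dagger$. By \eqref{witness}
and Lemma~\ref{energy} we have $(g'/\gamma)^\dagger\prec g'$ for all
$g\in H^{>\R}$. By Lemma~\ref{dominant}, the germ $Q(\lambda,\gamma)$ is then
eventually nonzero, and so a unit of $\Rg$, for every nonzero $Q\in H[X,Y]$. Hence
$\lambda$ and $\gamma$ are algebraically independent over $H$ and generate a
subfield $H(\lambda,\gamma)$ of $\Rg$. This subfield is closed under
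differentiation, since
\[
\gamma'\ =\ -\lambda\gamma,\qquad 2\lambda'\ =\ \gamma^2-\lambda^2-f.\qedhere
\]
\end{proof}

\noindent
The theorem of the introduction is the case $\Rg=\Gi$ of the following:

\begin{theorem}\label{main}
Let $K\subseteq\Rg$ be a Hardy field. Then there is an $\upo$-free Liouville
closed Hardy field $H$ with $K\cup\R\subseteq H\subseteq\Rg$ that is
differentially algebraic over $K$.
\end{theorem}

\begin{proof}
By Zorn's Lemma, choose $H$ maximal among the differentially algebraic Hardy field
extensions of $K$ inside $\Rg$. Then $H$ has no proper Hardy field extension of
finite transcendence degree inside $\Rg$. So $H$ contains $\R$ and is Liouville
closed by Proposition~\ref{classical}, and it is $\upo$-free by
Proposition~\ref{adjoin}.
\end{proof}

\noindent
In particular, maximal Hardy fields are $\upo$-free. The choices $\Rg=\Ginf$ and
$\Rg=\Gom$ give the smooth and the analytic versions of the theorem.

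\end{document}
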